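\documentclass[a4paper,11pt]{article}
\usepackage{stmaryrd}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ID}{\textbf{ID}}
\newcommand{\SO}{\textbf{SO}}
\newcommand{\con}[1]{{=}(#1)}
\newcommand{\ol}{\overline}
\newcommand{\rel}{\mathrm{rel}}

\begin{document}

\title{A Short Translation of Second-order Logic into Intuitionistic Dependence Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang proved that intuitionistic dependence logic and second-order logic have the same expressive power on sentences. We give a simpler, self-contained proof. On a team with exactly one assignment for each $k$-tuple of elements, the existential quantifier is a quantifier over $k$-ary functions, and implication into one fixed formula is classical negation. Second-order formulas can therefore be translated connective by connective, without prenex or Skolem normal forms.
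\end{abstract}

\section{Introduction}

Dependence logic \cite{Van07} is interpreted by Hodges' team semantics \cite{Hodges97}, in which formulas are evaluated on sets of assignments. Abramsky and V\"a\"an\"anen \cite{AbVan09} added an implication that quantifies over subteams. This gives rise to intuitionistic dependence logic (\ID), whose sentences they showed to be expressible in second-order logic (\SO). Yang \cite{Yang13} proved the converse, and hence the equivalence of the two logics on sentences. This paper gives a short proof of that equivalence (Theorem \ref{main}).

Yang's proof starts from a Skolem normal form, refined until each function variable is applied to just one tuple of variables. The quantifier-free matrix is handled by lemmas on flatness and substitution. The alternating prefix is handled by two constructions, one for each direction, that match a sequence of functions with a sequence of teams. Engstr\"om and Kontinen \cite[Theorem 4.4]{EngKon26} recently encoded \SO\ in a related logic, which has a weak classical negation as well as the implication. They organize the argument as an induction on the prefix, but they too start from this normal form and treat the matrix separately. Translations of \SO\ are also known for team logic \cite{Van07,KonNur11}, where classical negation is a primitive connective.

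The obstacle to a plain induction on formulas is that classical negation is not definable in \ID. Our observation is that it is definable on all the teams one needs. Call a team a \emph{table} if it has exactly one row for each value of $x_1,\dots,x_k$. Adding a column to a table amounts to choosing a $k$-ary function, and the result is again a table. Moreover, the statement $\mu$ that some value of $x_1,\dots,x_k$ is missing holds in every subteam of a table except the table itself. So a table satisfies $\theta\to\mu$ exactly when it fails $\theta$. These two facts give a translation with six clauses, verified by one induction. The only preparation is to write second-order variables as unnested function variables of a common arity.

Several ingredients have been used before. Functions are coded by columns of a team in \cite{Van07,Yang13}. Yang \cite[Lemma 4.7]{Yang13} notes that $\theta\to\bot$ negates a sentence $\theta$ classically, which can be seen as the case $k=0$ of our observation. Up to notation, $\mu$ is the non-fullness formula of Ciardelli and Kontinen \cite[Section 3]{CiaKon26}, who also use such a formula as the consequent of an implication to define finiteness \cite{KonCia26}. Replacing negation by implication into a fixed formula is familiar from Friedman's translation \cite{Friedman78}. What we add is the restriction to tables, under which this device gives exact negation at every depth of nesting.

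Models are non-empty, and $M$ denotes both a model and its domain. We count $\bot$ as a first-order atom that is always false. \SO\ has its standard semantics, with relation and function variables of all arities; function variables of arity $0$ are individual variables. Its primitives are $\neg$, $\wedge$ and $\exists$, from which $\vee$, material implication $\supset$, $\leftrightarrow$ and $\forall$ are defined. For tuples of terms, $\ol{t}=\ol{r}$ stands for the conjunction of the equations $t_i=r_i$. If $s$ is an assignment, then $s(a/x)$ sends $x$ to $a$ and is otherwise like $s$, whether or not $x$ is in the domain of $s$.

\section{Intuitionistic Dependence Logic and its Team Semantics}

This section fixes the logic, which is that of \cite{Yang13}. The formulas of \ID\ are
\[\theta::=\alpha\mid\con{t}\mid\theta\wedge\theta\mid\theta\ovee\theta\mid\theta\to\theta\mid\forall x\,\theta\mid\exists x\,\theta,\]
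with $\alpha$ ranging over first-order atoms (including $\bot$) and $t$ over first-order terms.

A \emph{team} $X$ of $M$ is a set of assignments into $M$, called its \emph{rows}, on a common finite domain. For $F:X\to M$, put
\[X(F/x)=\{s(F(s)/x):s\in X\},\qquad X(M/x)=\{s(a/x):s\in X,\ a\in M\}.\]
When the domain of $X$ contains the free variables of the formula, satisfaction is defined as follows:
\begin{itemize}
\item $M\models_X\alpha$ iff every $s\in X$ satisfies $\alpha$ (so $M\models_X\bot$ iff $X=\emptyset$);
\item $M\models_X\con{t}$ iff $t$ has the same value under any two rows of $X$;
\item $M\models_X\theta\wedge\eta$ iff $M\models_X\theta$ and $M\models_X\eta$;
\item $M\models_X\theta\ovee\eta$ iff $M\models_X\theta$ or $M\models_X\eta$;
\item $M\models_X\theta\to\eta$ iff $M\models_Y\theta$ implies $M\models_Y\eta$ for all $Y\subseteq X$;
\item $M\models_X\forall x\,\theta$ iff $M\models_{X(M/x)}\theta$;
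\item $M\models_X\exists x\,\theta$ iff $M\models_{X(F/x)}\theta$ for some $F:X\to M$.
\end{itemize}

An \SO\ sentence $\phi$ and an \ID\ sentence $\theta$ over the same vocabulary \emph{express} each other if, for every model $M$ of that vocabulary,
\[M\models\phi\iff M\models_{\{\emptyset\}}\theta.\]
Here $\{\emptyset\}$ is the team whose only row is the empty assignment.

\section{Sentences of Intuitionistic Dependence Logic are Expressible in Second-order Logic}

We begin with the routine direction, in which the clauses above are written out in \SO. The argument is standard and is included to keep the paper self-contained.

\begin{theorem}[\cite{AbVan09}]\label{ID-SO}
Every \ID\ sentence is expressed by an \SO\ sentence.
\end{theorem}
\begin{proof}
Let $\ol{w}$ be a list of distinct variables. Represent a team $X$ with domain $\ol{w}$ by the relation $\rel(X)=\{s(\ol{w}):s\in X\}$. For each $\theta$ with free variables among $\ol{w}$, we define an \SO\ formula $\tau_\theta(R)$ that holds of $\rel(X)$ in $M$ iff $M\models_X\theta$:
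\begin{align*}
\tau_\alpha(R)&:=\forall\ol{w}\,(R\ol{w}\supset\alpha),\\
\tau_{\con{t}}(R)&:=\exists z_0\forall\ol{w}\,(R\ol{w}\supset t=z_0),\\
\tau_{\theta\wedge\eta}(R)&:=\tau_\theta(R)\wedge\tau_\eta(R),\\
\tau_{\theta\ovee\eta}(R)&:=\tau_\theta(R)\vee\tau_\eta(R),\\
\tau_{\theta\to\eta}(R)&:=\forall S\,\big((\forall\ol{w}\,(S\ol{w}\supset R\ol{w})\wedge\tau_\theta(S))\supset\tau_\eta(S)\big),\\
\tau_{\forall y\theta}(R)&:=\exists S\,\big(\forall\ol{z}\,(S\ol{z}\leftrightarrow\exists\ol{w}\exists z_0(R\ol{w}\wedge\ol{z}=\ol{w}'[z_0]))\wedge\tau_\theta(S)\big),\\
\tau_{\exists y\theta}(R)&:=\exists f\exists S\,\big(\forall\ol{z}\,(S\ol{z}\leftrightarrow\exists\ol{w}(R\ol{w}\wedge\ol{z}=\ol{w}'[f\ol{w}]))\wedge\tau_\theta(S)\big).
\end{align*}
The variables $z_0,\ol{z},S,f$ are new. In the last two lines $\tau_\theta$ is formed for the list $\ol{w}'$, which is $\ol{w}$ if $y$ occurs in $\ol{w}$ and $\ol{w}y$ otherwise, and $\ol{w}'[t]$ is that list with $t$ in place of $y$.

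Correctness follows by induction on $\theta$. The first five lines restate the semantic clauses. In the sixth, $S$ is forced to be $\rel(X(M/y))$. In the seventh it is forced to be $\rel(X(F/y))$, where $F(s)=f(s(\ol{w}))$. Every $F:X\to M$ has this form, since $s(\ol{w})$ determines $s$.

For a sentence $\theta$, take $\ol{w}$ empty. Then $\rel(\{\emptyset\})$ is the true nullary relation, so $\exists R\,(R\wedge\tau_\theta(R))$ expresses $\theta$. (If nullary relation variables are unwanted, make each of them unary and read the atom $R$ as $\exists z_0\,Rz_0$.)
\end{proof}

\section{Classical Negation is Expressible on Tables}

This section contains the observation on which the other direction rests. Fix $k\geq1$ and distinct variables $\ol{x}=x_1,\dots,x_k$ and $\ol{z}=z_1,\dots,z_k$, and put
\[\mu:=\exists z_1\dots\exists z_k\,\big(\con{z_1}\wedge\dots\wedge\con{z_k}\wedge(\ol{x}=\ol{z}\to\bot)\big).\]

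\begin{definition}
A team $X$ of $M$ whose domain contains $\ol{x}$ is a \emph{table} if $s\mapsto s(\ol{x})$ is a bijection from $X$ onto $M^k$.
\end{definition}

\begin{lemma}\label{negation}
If $X$ is a table and $\theta$ is an \ID\ formula with free variables in the domain of $X$, then
\[M\models_X\theta\to\mu\iff M\not\models_X\theta.\]
\end{lemma}
\begin{proof}
Let $Y\subseteq X$. In evaluating $\mu$ on $Y$, the constancy atoms require that $\ol{z}$ receive one value $\ol{a}\in M^k$ in all rows. The last conjunct then says that no row $s$ has $s(\ol{x})=\ol{a}$. So $M\models_Y\mu$ iff $\{s(\ol{x}):s\in Y\}\neq M^k$. As $X$ is a table, this holds iff $Y\neq X$. Thus $X$ is the only subteam of $X$ that fails $\mu$, and $\theta\to\mu$ fails in $X$ exactly when $X$ satisfies $\theta$.
\end{proof}

\section{Second-order Formulas are Expressible on Tables}

We now translate \SO\ into \ID. First we tidy up the second-order variables. This leaves the quantifiers and negations of a sentence where they are.

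\begin{definition}
An \SO\ formula is \emph{$k$-basic} if all its second-order variables are $k$-ary function variables, and each of its atoms is either first-order or of the form $f\ol{t}=y$, with $f$ a function variable, $\ol{t}$ first-order terms and $y$ an individual variable.
\end{definition}

\begin{lemma}\label{basic}
Every \SO\ sentence is equivalent to a $k$-basic sentence for some $k\geq1$.
\end{lemma}
\begin{proof}
We make three replacements, using new variables each time.

\emph{Relations.} From the inside out, replace $\exists R\,\psi$ by $\psi_0\vee\exists f\exists g\,\psi_1$, where each atom $R\ol{t}$ of $\psi$ becomes $\bot$ in $\psi_0$ and $f\ol{t}=g\ol{t}$ in $\psi_1$. This is correct because every relation is empty or is the set on which two functions agree. Indeed, if $M$ has elements $a\neq b$, let $f$ be constantly $a$, and let $g$ be $a$ on the relation and $b$ elsewhere. If $|M|=1$, a non-empty relation is full, and we take $f=g$.

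\emph{Nesting.} If an atom contains a function variable, write it as $\beta(f\ol{t})$, where $f$ is a function variable and $\ol{t}$ contains none. Replace it by $\exists y\,(f\ol{t}=y\wedge\beta(y))$ and continue with $\beta(y)$, which has fewer occurrences of function variables.

\emph{Arities.} Let $k\geq1$ bound the arities of the function variables. Replace each variable $f$ of arity $m$, where $1\leq m<k$, by a $k$-ary variable $f'$, writing $f't_1\dots t_mt_m\dots t_m$ for $ft_1\dots t_m$. This is correct because every $m$-ary function arises from a $k$-ary one by repeating the last argument.
\end{proof}

Give each $k$-ary function variable $f$ its own individual variable $u_f$. The variables $\ol{x}$, $\ol{z}$ and $u_f$ are taken to be distinct, and not to occur in the \SO\ formulas and valuations below. The translation of $k$-basic formulas into \ID\ is
\begin{align*}
\alpha^*&:=\alpha\quad(\alpha\text{ a first-order atom}),&
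(f\ol{t}=y)^*&:=(\ol{x}=\ol{t}\to u_f=y),\\
(\phi\wedge\psi)^*&:=\phi^*\wedge\psi^*,&
(\neg\phi)^*&:=\phi^*\to\mu,\\
(\exists y\,\phi)^*&:=\exists y\,(\con{y}\wedge\phi^*),&
(\exists f\,\phi)^*&:=\exists u_f\,\phi^*.
\end{align*}

A \emph{valuation} $v$ in $M$ assigns elements to finitely many individual variables, and functions $M^k\to M$ to finitely many function variables. For $\ol{a}\in M^k$, define the assignment $s_{\ol{a}}$ by
\[s_{\ol{a}}(\ol{x})=\ol{a},\qquad s_{\ol{a}}(y)=v(y),\qquad s_{\ol{a}}(u_f)=v(f)(\ol{a}),\]
for $y$ and $f$ in the domain of $v$. Then $T(v):=\{s_{\ol{a}}:\ol{a}\in M^k\}$ is a table.

\begin{lemma}\label{translation}
If $\phi$ is $k$-basic and $v$ is a valuation in $M$ defined on the free variables of $\phi$, then
\[M,v\models\phi\iff M\models_{T(v)}\phi^*.\]
\end{lemma}
\begin{proof}
We use induction on $\phi$, for all $v$ at once.

\emph{First-order atoms.} The team $T(v)$ is non-empty, and each of its rows agrees with $v$ on the variables of the atom.

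\emph{Atoms $f\ol{t}=y$.} Let $\ol{a}$ be the value of $\ol{t}$ under $v$, and hence in every row. The only non-empty subteam of $T(v)$ satisfying $\ol{x}=\ol{t}$ is $\{s_{\ol{a}}\}$. It satisfies $u_f=y$ iff $v(f)(\ol{a})=v(y)$.

\emph{Conjunction and negation.} Apply the induction hypothesis, together with Lemma \ref{negation} in the case of negation.

\emph{The quantifier $\exists y$.} A team $T(v)(F/y)$ satisfies $\con{y}$ iff $F$ is constant. The teams so obtained are exactly the tables $T(v(b/y))$ with $b\in M$. Apply the induction hypothesis to the valuations $v(b/y)$.

\emph{The quantifier $\exists f$.} The equation $F(s_{\ol{a}})=G(\ol{a})$ matches the functions $F:T(v)\to M$ bijectively with the functions $G:M^k\to M$, and $T(v)(F/u_f)=T(v(G/f))$. Apply the induction hypothesis to the valuations $v(G/f)$.
\end{proof}

Yang's theorem follows by taking the empty valuation.

\begin{theorem}[{\cite[Theorem 5.9]{Yang13}}]\label{main}
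Every \SO\ sentence is expressed by an \ID\ sentence, and every \ID\ sentence is expressed by an \SO\ sentence.
\end{theorem}
\begin{proof}
Let $\phi$ be an \SO\ sentence, which we may take to be $k$-basic by Lemma \ref{basic}. The table of the empty valuation is $\{\emptyset\}(M/x_1)\cdots(M/x_k)$. Hence Lemma \ref{translation} gives, for every $M$,
\[M\models\phi\iff M\models_{\{\emptyset\}}\forall x_1\dots\forall x_k\,\phi^*.\]
The second assertion is Theorem \ref{ID-SO}.
\end{proof}

For example, $\neg\exists f\neg\exists y\,(fy=y)$ says that every unary function has a fixed point. With $\mu=\exists z\,(\con{z}\wedge(x=z\to\bot))$, it is expressed by
\[\forall x\,\Big(\big[\exists u\,\big([\exists y\,(\con{y}\wedge(x=y\to u=y))]\to\mu\big)\big]\to\mu\Big).\]

\begin{remark}
The proof covers all vocabularies and all models, including those with one element. It uses nothing about \ID\ beyond the semantic clauses; in particular, downward closure, locality and flatness are not needed. Since nothing is Skolemized, the axiom of choice is not needed either. As in \cite{Yang13}, the connective $\ovee$ does not occur in the translation.
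\end{remark}

\section{Further Work}

The clause for $\exists f$ is so short because the existential quantifier of \ID\ chooses a value separately in each row. The existential quantifiers of the logics in \cite{EngKon26,KonCia26} choose one value for the whole team, so Lemma \ref{translation} does not apply to those logics as it stands. Lemma \ref{negation} does apply, since $\mu$ only requires constant witnesses. It would be interesting to see how far it can simplify encodings of \SO\ in that setting.

\end{document}
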